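# Exact propagation of singularities for anharmonic Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=|x|^{2k}+(-\Delta)^m$ on $\mathbb R^d$. Cappiello, Rodino and Wahlberg proved that $e^{-itA}$ preserves the annular filter of phase space singularities when $1/k+1/m>2/3$. We remove this restriction and determine the propagation exactly. Singularities conserve energy and angular momentum. If $(k,m)\ne(1,1)$ and $d\ge2$, then at every fixed time $t\neq0$ they can spread over a whole joint level set of these quantities. In dimension one the same holds outside an explicit, at most countable set of times, at which revivals occur. The results extend to all supercritical powers of $A$.

## 1. Introduction

### Setting

Let $d,k,m\ge1$ be integers, $a(x,\xi)=|x|^{2k}+|\xi|^{2m}$, and $A=a^w(x,D)$. Put
$$\alpha=\frac m{k+m},\qquad \beta=\frac k{k+m},\qquad \gamma=\frac{2km}{k+m},\qquad p_c=\frac1\gamma,\qquad\sigma=\frac km,$$
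$$X=\mathbb R^{2d}\setminus0,\qquad \delta_s(x,\xi)=(s^\alpha x,s^\beta\xi),\qquad \rho=a^{1/\gamma}.$$
On $X$, the words *homogeneous*, *conic* and *ray* refer to the dilations $\delta_s$, $s>0$. Thus $\rho$ is homogeneous of degree one. Let $S^\mu$ be the class of smooth symbols satisfying
$$|\partial_x^{j}\partial_\xi^{j'}q|\le C_{jj'}(1+\rho)^{\mu-\alpha|j|-\beta|j'|}.$$
This is the anisotropic Shubin class $G^{(1+\sigma)\mu,\sigma}$ of [3, 13].

Following [3, 14], we say that $u\in\mathscr S'(\mathbb R^d)$ is **smooth in** $\Omega\subset X$ if $q^wu\in\mathscr S$ for some $q\in S^\mu$ such that $|q|\ge c\rho^\mu$ on $\Omega\cap\{\rho\ge R\}$, with $c,R>0$.

The complements of such sets $\Omega$ form the filter of singularities of [14]. Restricting to *annular* sets $\Omega=a^{-1}(\Sigma)$ gives the annular filter $\mathcal F(u)$ of [3]. A point lies outside the anisotropic Gabor wave front set $\mathrm{WF}(u)=\mathrm{WF}^\sigma_{\rm g}(u)$ exactly when $u$ is smooth in a conic neighbourhood of it [3, §2].

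### Previous results

Consider the evolution generated by the Weyl quantization of $a^p$, smoothed at the origin.

* For $p=p_c$, $\mathrm{WF}$ follows the Hamilton flow [2]. For $p<p_c$ it is constant [3, Theorem 1.4].
* For $p=1$, which is supercritical unless $k=m=1$, the annular filter is constant **provided that** $1/k+1/m>2/3$ [3, Theorem 1.5].
* Rodino and Wahlberg [14] extended the results for $p\le p_c$ to general filters. They also proved a propagation theorem for $d=1$ and $p_c<p\le p_c+\frac14\min(\frac1k,\frac1m)$. This range never contains $p=1$.

To my knowledge these are the best previous results on the problem. The non-smoothness theorems of Yajima [16] and Kato–Nakahashi–Tadano [12] are related, but concern local regularity of the fundamental solution in $(t,x,y)$.

### New results

Define
$$\Phi(x,\xi)=(a(x,\xi),\,x\wedge\xi),\qquad \mathcal R=\{(z,w)\in X\times X:\Phi(z)=\Phi(w)\},$$
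and $\operatorname{Sat}Y=\Phi^{-1}(\Phi(Y))$. If $d=1$, then $x\wedge\xi=0$.

Distances on $X$ refer to the metric $\rho^{-2\alpha}|dx|^2+\rho^{-2\beta}|d\xi|^2$. The dilations are isometries and $\log\rho$ is Lipschitz. For arbitrary sets $\Omega_0,\Omega_1\subset X$, consider the following condition.

> **(C)** If $(z_j,w_j)\in\mathcal R$, $\rho(z_j)\to\infty$ and $\operatorname{dist}(z_j,\Omega_1)\to0$, then $\operatorname{dist}(w_j,\Omega_0)\to0$.

**Theorem 1 (conservation).** *Let $d,k,m\ge1$ and $p>0$. Let $H=A^p$, or let $H=f^w$, where $f$ is real, smooth, $O(d)$-invariant and equal to $a^p$ outside a compact set. Let $u_0\in\mathscr S'$, $t\in\mathbb R$ and $u(t)=e^{-itH}u_0$.*

*If (C) holds and $u_0$ is smooth in $\Omega_0$, then $u(t)$ is smooth in $\Omega_1$. In particular,*
$$\mathcal F(u(t))=\mathcal F(u_0),\qquad \operatorname{Sat}\mathrm{WF}(u(t))=\operatorname{Sat}\mathrm{WF}(u_0).$$

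For $p=1$, the first identity is [3, Theorem 1.5] with no condition on $k,m$.

The main result is the converse. Let $p>p_c$ and $\kappa=\gamma p>1$. When $d=1$, the eigenvalues $\lambda_0\le\lambda_1\le\cdots$ of $A$ have an expansion (see [8] or Proposition 4.1)
$$\lambda_n^p\sim\sum_{j\ge0}e_jn^{\kappa-j},\qquad e_0=I_1^{-\kappa},\qquad I_1=\frac1{2\pi}\operatorname{area}\{a\le1\}.\tag{1.1}$$
Call $t\neq0$ **exceptional** if $d=1$, $\kappa$ is an integer, and $te_j\in2\pi\mathbb Q$ for $0\le j\le\kappa-2$.

**Theorem 2 (exact propagation).** *Let $(k,m)\ne(1,1)$ and $p>p_c$; in particular, $p=1$ is allowed. Let $t\ne0$ be non-exceptional and $U=e^{-itA^p}$.*

1. *For arbitrary $\Omega_0,\Omega_1\subset X$, the operator $U$ maps every tempered distribution smooth in $\Omega_0$ to one smooth in $\Omega_1$ if and only if (C) holds.*
2. *For every closed conic $Y\subset X$ there is $u_0\in L^2$ with $\mathrm{WF}(u_0)\subset Y$ and $\mathrm{WF}(Uu_0)=\operatorname{Sat}Y$.*

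There are no exceptional times if $d\ge2$. There are also none for $-\partial_x^2+x^{2k}$ with $k\ge2$, since then $1<\kappa<2$. Whenever exceptional times exist, they must be excluded:

**Theorem 3 (revivals).** *Let $t$ be exceptional, and let $\phi_\theta$ be the Hamilton flow of $I_1\rho$. There is a finite set $\Theta\subset\mathbb R$ such that, for all $u_0\in\mathscr S'(\mathbb R)$,*
$$\mathrm{WF}(e^{-itA^p}u_0)\subset\bigcup_{\theta\in\Theta}\phi_\theta(\mathrm{WF}(u_0)).$$

For example, the exceptional times of $\partial_x^4+x^4$ are the nonzero rational multiples of $\Gamma(1/4)^4/(8\pi^2)$.

Theorems 2 and 3 concern spectral powers $A^p$. We use the symbol classes of [3] throughout, and do not treat the classes with weaker derivative estimates that [14] also allows.

### Method

Theorem 1 uses spectral projections that commute exactly with the evolution, in place of the commutator iteration of [3]. Theorem 2 follows from a mixing theorem at fixed time, Theorem 5.1. Its proof combines Bohr–Sommerfeld rules, van der Corput's differencing method, and transcendence of the radial action.

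The trace formulation of mixing is in the spirit of Zelditch [17], and the transcendence test is Flajolet's [6]. Related long-time semiclassical limits for integrable systems appear in [1, 15]. Theorem 3 is an analogue of the Talbot effect on the circle; compare [11].

## 2. Conservation

We use the standard Weyl calculus for $S^\mu$; see [10, §18.5], [13] and [3, §2]. The remainder after $N$ terms in the Weyl product is continuous from $S^\mu\times S^{\mu'}$ to $S^{\mu+\mu'-N}$.

The Shubin–Sobolev spaces $\mathcal H^s=M_{\sigma,(1+\sigma)s}$ form an interpolation scale with $\mathcal H^0=L^2$, intersection $\mathscr S$ and union $\mathscr S'$. Operators with symbols in $S^\mu$ map $\mathcal H^{s+\mu}$ to $\mathcal H^s$.

An elliptic operator with real symbol of order $\mu>0$ is essentially self-adjoint on $\mathscr S$, and its $n$th power has domain $\mathcal H^{n\mu}$. By duality and interpolation, the propagators $U=e^{-itH}$ of Theorem 1 are therefore bounded on every $\mathcal H^s$.

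For $0<h\le1$ put
$$\operatorname{Op}_h(b)=(b\circ\delta_h)^w.$$
The substitution $y=h^\alpha x$ makes this unitarily equivalent to the semiclassical quantization $b^w(y,hD_y)$. Note that $\operatorname{Op}_h(a)=h^\gamma A$.

If $b$ ranges over a bounded subset of $C_c^\infty(X)$, then $h^{-s}b\circ\delta_h$ is bounded in $S^s$ for every real $s$. Consequently
$$\|\operatorname{Op}_h(b)\|_{\mathcal H^s\to\mathcal H^{s'}}\le Ch^{s-s'}.\tag{2.1}$$
For the same reason, if $q\in S^0$ is fixed and its support is disjoint from that of $b\circ\delta_h$, then both products of $q^w$ and $\operatorname{Op}_h(b)$ are $O(h^\infty)$ between any two of these spaces.

Unmarked norms are $L^2$ norms or $L^2$ operator norms. We write $\Omega^\varepsilon$ for the open $\varepsilon$-neighbourhood of $\Omega$. The next lemma is of a standard kind; compare [3, §6] and [14].

**Lemma 2.1.**

(a) *If $\operatorname{dist}(Y,Z)>0$, there is $q\in S^0$ with $0\le q\le1$, equal to $1$ on $Y\cap\{\rho\ge1\}$ and supported in $X\setminus Z$.*

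(b) *If $u$ is smooth in $\Omega$, there are $\varepsilon>0$ and $q\in S^0$ with $0\le q\le1$, $q=1$ on $\Omega^\varepsilon\cap\{\rho\ge1\}$, and $q^wu\in\mathscr S$.*

*Proof.* (a) Cover $\{1\le\rho\le2\}$ by finitely many balls of diameter less than $\operatorname{dist}(Y,Z)$. Their images under $\delta_{2^j}$, $j\in\mathbb Z$, cover $X$ with bounded overlap. Take a subordinate partition of unity whose members are the dilates of finitely many functions. Let $q$ be the sum of the members whose supports meet $Y\cap\{\rho\ge1\}$. The symbol estimates follow by scaling.

(b) Let $q_0\in S^\mu$ be as in the definition of smoothness. The gradient of $\rho^{-\mu}q_0$ in our metric is bounded on $\{\rho\ge1\}$. Hence, for some $\varepsilon>0$, we have $|q_0|\ge c'\rho^\mu$ on $\Omega^{3\varepsilon}$ when $\rho$ is large.

Take $q$ from (a) with $Y=\Omega^\varepsilon$ and $Z=X\setminus\Omega^{2\varepsilon}$. Solve $v\#q_0\sim q$ term by term for large $\rho$. Each step divides a symbol supported in $\operatorname{supp}q$ by $q_0$. Asymptotic summation gives $v\in S^{-\mu}$ with $q-v\#q_0\in\mathscr S$. Thus $q^wu\in\mathscr S$. ∎

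By adding the symbols in (b), we see that smoothness passes to finite unions. By compactness of $\{\rho=1\}$, $u$ is smooth in a closed conic set if and only if that set is disjoint from $\mathrm{WF}(u)$.

**Lemma 2.2.** *Let $f\in S^\mu$ be real and equal, outside a compact set, to a homogeneous function $f_0$ of degree $\mu$. Let $T$ be a self-adjoint extension of $f^w|_{\mathscr S}$. Let $K\subset X$ be compact, and let $J\subset\mathbb R$ be closed and disjoint from $f_0(K)$. Then*
$$\|\mathbf 1_J(h^\mu T)\operatorname{Op}_h(b)\|=O(h^\infty),$$
*uniformly for bounded families of smooth functions $b$ supported in $K$.*

*Proof.* Fix $N$. For $v$ supported in $K$ and small $h$, the calculus gives
$$(h^\mu T-\lambda)\operatorname{Op}_h(v)=\operatorname{Op}_h\Big((f_0-\lambda)v+\sum_{1\le j<N}h^j\mathcal D_jv\Big)+O(h^N).$$
The $\mathcal D_j$ are differential operators. Neither they nor the remainder depend on $\lambda$, and the remainder is controlled by a seminorm of $v$.

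For $\lambda\in J$ we have $|f_0-\lambda|\ge c\langle\lambda\rangle$ near $K$. Successive division by $f_0-\lambda$ therefore gives symbols $v_\lambda$, with $\langle\lambda\rangle v_\lambda$ bounded in $C_c^\infty(X)$, such that
$$\operatorname{Op}_h(b)=(h^\mu T-\lambda)\operatorname{Op}_h(v_\lambda)+O(h^N\langle\lambda\rangle^{-1}).$$
Partition $\mathbb R$ into intervals $J_n$ of length $h^N$. Choose $s_n\in J\cap J_n$ whenever this set is nonempty. Taking $\lambda=s_n$ gives
$$\|\mathbf 1_{J\cap J_n}(h^\mu T)\operatorname{Op}_h(b)\|\le Ch^N\langle s_n\rangle^{-1}.$$
By orthogonality,
$$\|\mathbf 1_J(h^\mu T)\operatorname{Op}_h(b)\|^2\le Ch^{2N}\sum_n\langle s_n\rangle^{-2}\le C'h^N.\qquad∎$$

Define $\mathcal C(U)\subset X\times X$ as follows: $(z,w)\notin\mathcal C(U)$ if
$$\|\operatorname{Op}_h(b)U\operatorname{Op}_h(b')\|=O(h^\infty)\tag{2.2}$$
for some $b,b'\in C_c^\infty(X)$ equal to $1$ near $z$ and $w$, respectively.

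This set is closed and invariant under simultaneous dilations. By a partition of unity, (2.2) holds uniformly for bounded families $b,b'$ such that $\operatorname{supp}b\times\operatorname{supp}b'$ lies in a fixed compact set disjoint from $\mathcal C(U)$.

**Lemma 2.3.** *Let $U=e^{-itH}$ be as in Theorem 1.*

(a) *$\mathcal C(U)\subset\mathcal R$.*

(b) *If (C) holds with $\mathcal C(U)$ in place of $\mathcal R$, and $u_0$ is smooth in $\Omega_0$, then $Uu_0$ is smooth in $\Omega_1$.*

*Proof.* Put $T_0=A$ if $H=A^p$, and $T_0=H$ otherwise. Let $\mu_0>0$ be its order. The operator $U$ commutes with the spectral projections of $T_0$. It also commutes with those of the rotation generators $x_jD_{j'}-x_{j'}D_j$, whose symbols are homogeneous of degree one.

(a) If $\Phi(z)\neq\Phi(w)$, one of these operators $T$, of order $\mu$, has $f_0(z)\ne f_0(w)$. Choose $\lambda$ strictly between the two values. Insert
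$$1=\mathbf 1_{(-\infty,\lambda)}(h^\mu T)+\mathbf 1_{[\lambda,\infty)}(h^\mu T)$$
next to $U$ in (2.2). If $b,b'$ have small supports, Lemma 2.2 and its adjoint show that both resulting terms are $O(h^\infty)$.

(b) Take $q_0$ and $\varepsilon$ from Lemma 2.1(b), applied to $u_0$ and $\Omega_0$. By hypothesis there is $\eta>0$ such that
$$(z,w)\in\mathcal C(U),\quad z\in\Omega_1^{2\eta},\quad\rho(z)\ge1/\eta\quad\Longrightarrow\quad w\in\Omega_0^{\varepsilon/2}.\tag{2.3}$$
Take $q_1\in S^0$ supported in $\Omega_1^\eta$ and equal to $1$ on $\Omega_1\cap\{\rho\ge1\}$. Since $Uq_0^wu_0\in\mathscr S$, it suffices to prove that $q_1^wU(1-q_0)^w$ maps $\mathscr S'$ to $\mathscr S$.

A dyadic partition of unity gives, modulo operators from $\mathscr S'$ to $\mathscr S$,
$$q_1^w=\sum_{j\ge0}B_j,\qquad(1-q_0)^w=\sum_{j\ge0}B_j'.$$
Here $B_j=\operatorname{Op}_{2^{-j}}(b_j)$ and $B'_j=\operatorname{Op}_{2^{-j}}(b'_j)$, with bounded families of symbols supported in $\{1/2\le\rho\le2\}$. We claim that, for all $N$,
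$$\|B_jUB'_{j'}\|\le C_N2^{-N\min(j,j')}.\tag{2.4}$$

Suppose first that $|j-j'|\le4$ and $j$ is large. Write both factors with $h=2^{-j}$. By (2.3), the product of their supports stays at distance at least $\min(\eta,\varepsilon/2)$ from $\mathcal C(U)$. The uniform form of (2.2) applies.

Suppose next that $|j-j'|>4$. Let $E_j$ be the spectral projection of $T_0$ for $[2^{(j-2)\mu_0},2^{(j+2)\mu_0}]$. Lemma 2.2 gives
$$B_j=B_jE_j+O(2^{-Nj}),\qquad B'_{j'}=E_{j'}B'_{j'}+O(2^{-Nj'}).$$
Since $E_jUE_{j'}=0$, (2.4) follows.

By (2.1) and boundedness of $U$ on every $\mathcal H^s$, we also have $\|B_jUB'_{j'}\|\le C_N2^{-N|j-j'|}$. Together with (2.4), this gives the bound $C_N2^{-N(j+j')}$ for all $N$. Interpolate it with
$$\|B_jUB'_{j'}\|_{\mathcal H^{-2s}\to\mathcal H^{2s}}\le C2^{2s(j+j')}.$$
It follows that $\sum_{j,j'}B_jUB'_{j'}$ converges in $\mathcal L(\mathcal H^{-s},\mathcal H^s)$ for every $s>0$. ∎

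**Proof of Theorem 1.** The first assertion follows from Lemma 2.3.

Condition (C) holds when $\Omega_0=\Omega_1=\Omega$ is annular. Indeed, choose $z_j'\in\Omega$ with $\operatorname{dist}(z_j,z_j')\to0$. Then $s_j=\rho(z_j')/\rho(z_j)\to1$. We have $\delta_{s_j}w_j\in\Omega$ and $\operatorname{dist}(w_j,\delta_{s_j}w_j)\to0$.

Condition (C) also holds when $\Omega_0=\Omega_1$ is closed, conic and equal to its saturation. To see this, rescale $(z_j,w_j)$ to $\rho=1$ and use compactness. In particular, it holds for the saturation of any ray.

Applying these two cases at times $t$ and $-t$ proves the two identities. ∎

## 3. The classical system

Put $\nu=\min(d,2)$ and $Q=(0,\infty)^\nu$. On $Q$, homogeneity has its usual meaning.

For $d=1$ set $X_0=X$, $\mathbf J=I_1\rho$ and $F(I)=(I/I_1)^\gamma$.

For $d\ge2$ set $\ell=|x\wedge\xi|$. Where $\ell>0$, put $r=|x|$ and $\zeta=x\cdot\xi/r$. Then
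$$a=a_\ell(r,\zeta):=r^{2k}+(\zeta^2+\ell^2r^{-2})^m.$$
This function is proper and strictly convex on $(0,\infty)\times\mathbb R$. Its minimum is $(\ell/\ell_*)^\gamma$, where
$$\ell_*=\max_{0<r<1}r(1-r^{2k})^{1/(2m)}=\alpha^{1/(2k)}\beta^{1/(2m)}.$$
Every higher level is a regular closed curve. Above the minimum, the radial action
$$I(E,\ell)=\frac1{2\pi}\operatorname{area}\{a_\ell\le E\}$$
is therefore real analytic, with $\partial_EI>0$. Set
$$X_0=\{0<\ell<\ell_*\rho\},\qquad\mathbf J=(I(a,\ell),\ell).$$

In every dimension, $X_0$ is open and has full measure. On $X_0$ we have $a=F(\mathbf J)$, where $F$ is real analytic on $Q$ and homogeneous of degree $\gamma$.

**Lemma 3.1.**

(a) *The Hamilton flows of the components of $\mathbf J$ define a measure-preserving action $\phi_\theta$ of $(\mathbb R/2\pi\mathbb Z)^\nu$ on $X_0$. Its orbits are the fibres of $\Phi$.*

(b) *An $L^2$ function invariant under $O(d)$ and the Hamilton flow of $a$ is almost everywhere a function of $\mathbf J$.*

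(c) *$\mathcal R\cap(X_0\times X_0)$ is dense in $\mathcal R$.*

*Proof.* For $d=1$, these statements follow from action-angle coordinates on the closed energy curves. Let $d\ge2$.

(a) A nonzero value of $x\wedge\xi$ determines $\ell$ and the oriented plane containing $x$ and $\xi$. The flows preserve this plane. In polar coordinates $(r,\vartheta)$ on it, the fibre is the torus $\{a_\ell=E\}\times S^1_\vartheta$. The Liouville form is $\zeta\,dr+\ell\,d\vartheta$, so the actions of the two basic cycles are $I$ and $\ell$. The Liouville–Arnold theorem gives the assertion.

(b) An $O(d)$-invariant function depends only on $(r,\zeta,\ell)$. The flow of $a$ traverses each curve $\{a_\ell=E\}$.

(c) Let $(z,w)\in\mathcal R$. If $\ell=\ell_*\rho$ at $z$, the fibre is a circular orbit. Thus $w$ is the image of $z$ under a rotation of its plane. Perturb $z$ into $X_0$ within that plane and apply the same rotation.

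If $\ell=0$, the two components of $z$ lie on a line through the origin, and so do those of $w$. Choose a plane containing both lines, and let $L$ be the signed angular momentum in that plane. At each of $z,w$, the Hamilton field of $a$ is nonzero and has components along the corresponding line. The Hamilton field of $L$ is nonzero and has components perpendicular to it. Hence $(a,L)$ is a submersion at both points. For small $\varepsilon>0$, it takes the value $(a(z),\varepsilon)$ near both. ∎

The next lemma rules out revivals when $d\ge2$.

**Lemma 3.2.** *Let $d\ge2$, $(k,m)\ne(1,1)$, $p>p_c$ and $c\in\mathbb R^2\setminus0$. Then $c\cdot\nabla(F^p)$ is not a polynomial. In particular, it is not identically zero.*

*Proof.* Suppose it is a polynomial. Choose linear coordinates with $c\cdot\nabla=\partial_{y_1}$ and with $y_2>0$ on a small convex subcone of $Q$. On that subcone, integration and homogeneity give
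$$F^p=R+Cy_2^\kappa,$$
where $R$ is a homogeneous polynomial, and $R=0$ unless $\kappa$ is an integer. In either case an arc of $\{F=1\}$ is algebraic. By analyticity, $I(\ell):=I(1,\ell)$ is then an algebraic function on $(0,\ell_*)$. We show that this is impossible.

We have
$$I(\ell)=\frac1\pi\int_0^1\big(r^2(1-r^{2k})^{1/m}-\ell^2\big)_+^{1/2}\,\frac{dr}r.$$
For $\operatorname{Re}s>0$, Fubini's theorem and two beta integrals give
$$\int_0^{\ell_*}I(\ell)\ell^{s-1}d\ell=\frac1{4\pi(k+m)}\,\mathrm B\Big(\frac s2,\frac32\Big)\,\mathrm B\Big(\frac{s+1}{2k},\frac{s+1}{2m}\Big).\tag{3.1}$$

Since $I$ is bounded and algebraic, it has a convergent Puiseux expansion $\sum_{q\ge0}g_q\ell^q$ at $0^+$. The coefficient $g_q$ is the residue at $s=-q$ of the meromorphic continuation of (3.1). All poles of the right side are integers, so the expansion is a power series. Its even part is algebraic. Hence so is
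$$G(y)=\sum_{j\ge0}g_{2j}\ell_*^{2j}y^j.$$

For $j\ge1$ put $u_j=(2j-1)/(2k)$ and $v_j=(2j-1)/(2m)$. Neither is an integer. Taking residues in (3.1) gives
$$g_{2j}=\frac{(-1)^j}{2\pi(k+m)}\binom{1/2}{j}\mathrm B(-u_j,-v_j).$$
By the reflection formula,
$$\mathrm B(-u_j,-v_j)=-\pi\varpi_j\frac{\Gamma(1+u_j+v_j)}{\Gamma(1+u_j)\Gamma(1+v_j)},\qquad\varpi_j=\cot\pi u_j+\cot\pi v_j.$$
Since $u_j/(u_j+v_j)=\alpha$, Stirling's formula yields
$$g_{2j}\ell_*^{2j}=C_0\,\varpi_j\,j^{-2}\big(1+O(1/j)\big),\qquad C_0>0.$$

The sequence $\varpi_j$ has period $km$. Moreover $\varpi_1>0$, because $(k,m)\ne(1,1)$. Write $\varpi_j=\sum_{\omega^{km}=1}\widehat\varpi_\omega\omega^j$, where some $\widehat\varpi_\omega$ is nonzero. For $|y|<1$,
$$yG'(y)=-C_0\sum_\omega\widehat\varpi_\omega\log(1-\omega y)+O(1).$$
Thus $|yG'(y)|$ is comparable to $|\log(1-|y|)|$ as $y$ approaches the unit circle along some radius. But $yG'(y)$ is algebraic. By Puiseux's theorem it is either bounded there or grows like a negative power of $1-|y|$. This is a contradiction. ∎

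## 4. Eigenvalues and exponential sums

We use the one-dimensional Bohr–Sommerfeld rule to all orders [9, 4], in the following form.

> **Bohr–Sommerfeld rule.** Let $q_\hbar\sim\sum_j\hbar^jq_j$ be a real semiclassical symbol in a standard class $S(w)$ on $\mathbb R^2$, where $w\ge1$ is an order function and $q_0+i$ is elliptic. Let $W$ be a bounded open interval with $\sup W<\liminf_\infty q_0$. Assume that $\{q_0=E\}$ is a connected regular closed curve for each $E\in\overline W$.
>
> There is $S_\hbar\sim\sum_j\hbar^jS_j$ in $C^\infty(W)$, with $S_0(E)=\operatorname{area}\{q_0\le E\}$, such that the following holds for small $\hbar$. Away from the endpoints of $W$, the eigenvalues of $q_\hbar^w(r,\hbar D_r)$ in $W$ are simple. They correspond bijectively, with error $O(\hbar^\infty)$, to the solutions of $S_\hbar(E)=2\pi\hbar n$, $n\in\mathbb Z$.

For $d\ge2$, let $M=-\Delta_{S^{d-1}}$. It equals $l(l+d-2)$ on the space $\mathcal Y_l$ of spherical harmonics of degree $l$. Put
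$$\mathbf P=(h^\gamma A,h^2M),\qquad\Psi(I,\ell)=(F(I,\ell),\ell^2).$$
For $d=1$ put $\mathbf P=h^\gamma A$ and $\Psi=F$.

The components of $\mathbf P$ commute, and their principal symbols are the components of $\Psi(\mathbf J)$. The map $\Psi$ is a diffeomorphism from $Q$ onto an open set.

Let $V=\{(I,\ell)\in Q:s_1<I/\ell<s_2\}$, where $0<s_1<s_2<\infty$ are arbitrary. For $d=1$ let $V=Q$.

**Proposition 4.1.** *There are mutually orthogonal joint eigenprojections $\Pi_{\mathbf n}$ of $\mathbf P$, independent of $h$ and indexed by large $\mathbf n\in V\cap\mathbb Z^\nu$, with the following properties.*

(a) *$A\Pi_{\mathbf n}=\lambda_{\mathbf n}\Pi_{\mathbf n}$ and $\lambda_{\mathbf n}\sim\sum_{j\ge0}F_j(\mathbf n)$. Here $F_j$ is smooth and homogeneous of degree $\gamma-j$, and $F_0=F$.*

(b) *If $d=1$, the rank of $\Pi_{\mathbf n}$ is one. If $d\ge2$ and $\mathbf n=(n,l)$, then $M\Pi_{\mathbf n}=l(l+d-2)\Pi_{\mathbf n}$, and the rank is $\dim\mathcal Y_l\sim2l^{d-2}/(d-2)!$.*

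(c) *For compact $K\subset V$ and small $h$, these projections account for all joint spectrum of $\mathbf P$ in $\Psi(K)$.*

*Proof.* For $d=1$, apply the rule to $\hbar^\gamma A$ near the energy $F(1)$. Consecutive eigenvalues receive consecutive labels. The difference between the label and the index in the ordered spectrum is locally constant in $\hbar$, by continuity. It is therefore constant for small $\hbar$. Taking $\hbar=1/n$ gives (a) and (1.1), and the other assertions follow.

Let $d\ge2$ and let $l$ be large. Choose the semiclassical parameter by
$$\hbar^{-2}=(l+d/2-1)^2-\tfrac14.$$
After the substitution $y=\hbar^\alpha x$, the operator $\hbar^\gamma A$ acts on $r^{-(d-1)/2}v(r)Y(y/r)$, where $r=|y|$ and $Y\in\mathcal Y_l$, through
$$T_\hbar=(\hbar^2D_r^2+r^{-2})^m+r^{2k}.$$
We give $T_\hbar$ the self-adjoint realization inherited from $A$. Its principal symbol is $a_1(r,\zeta)$.

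Choose $W=(E_1,E_2)$ containing $[F(s_1,1),F(s_2,1)]$, with $E_1>\min a_1$. To remove the singularity at $r=0$, let
$$Z=\{r>0:r^{2k}+r^{-2m}\le E_2+1\}.$$
Choose smooth nonnegative functions $V_1,V_2$ on $\mathbb R$, constant near each of $\pm\infty$, which equal $r^{-2},r^{2k}$ near $Z$ and satisfy $V_1^m+V_2\ge E_2+1$ off $Z$. The Bohr–Sommerfeld rule applies on $W$ to
$$\widetilde T_\hbar=(\hbar^2D_r^2+V_1)^m+V_2,$$
with $S_0(E)=2\pi I(E,1)$.

Let $\chi$ be a smooth cutoff supported in $Z$ and equal to $1$ near $\{r>0:r^{2k}+r^{-2m}\le E_2\}$. Let $v$ be a normalized eigenfunction of either operator, with eigenvalue in $W$. We claim that $\|(1-\chi)v\|=O(\hbar^\infty)$, and that $v$ and all its derivatives are $O(\hbar^\infty)$ on $\operatorname{supp}\chi'$.

For $\widetilde T_\hbar$ this is semiclassical elliptic regularity. For $T_\hbar$, the corresponding function on $\mathbb R^d$ is a joint eigenfunction of $(-\hbar^2\Delta)^m+|y|^{2k}$ and $\hbar^2M$. Its eigenvalues are at most $E_2$ and $1+O(\hbar^2)$, respectively. By elliptic regularity it is microlocalized on the compact set $\{a\le E_2,\ \ell=1\}$, up to $O(\hbar^\infty)$ in $\mathscr S$. On that set $r^{2k}+r^{-2m}\le E_2$, which proves the claim.

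Thus multiplication by $\chi$ turns eigenfunctions of either operator into $O(\hbar^\infty)$ quasimodes of the other. It preserves their inner products up to $O(\hbar^\infty)$. The eigenvalues of $\widetilde T_\hbar$ are simple and separated by at least a constant times $\hbar$. Two orthonormal eigenfunctions of $T_\hbar$ cannot correspond to the same one, since both would be close to a single line. Hence the spectra correspond bijectively, with multiplicity and error $O(\hbar^\infty)$, away from the endpoints of $W$.

Inverting the quantization condition gives
$$\lambda_{(n,l)}\sim\hbar^{-\gamma}\sum_{j\ge0}\hbar^jG_j(\hbar n),\qquad G_0=F(\cdot,1),$$
with smooth $G_j$. Since $\hbar=l^{-1}+O(l^{-2})$ is a convergent power series in $1/l$, Taylor expansion gives (a). Simplicity of the radial eigenvalues gives (b).

Finally, a joint eigenvalue in $\Psi(K)$ has $l\asymp1/h$, and its value of $\hbar^\gamma\lambda$ lies in a compact subinterval of $(F(s_1,1),F(s_2,1))$ for small $h$. This proves (c). ∎

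Let $\mathbf E_{\mathbf n}$ be the joint eigenvalue of $\mathbf P$ on the range of $\Pi_{\mathbf n}$. For $h\mathbf n$ in compact subsets of $V$,
$$\mathbf E_{\mathbf n}=\Psi(h\mathbf n)+h\Psi_1(h\mathbf n)+O(h^2),\tag{4.1}$$
with smooth $\Psi_1$. The total rank of the corresponding projections is $O(h^{-d})$.

**Lemma 4.2.** *Let $\mu>0$, and let $\varphi$ be a real function such that*
$$\varphi(\mathbf n)=\sum_{0\le j\le\mu}\varphi_j(\mathbf n)+o(1)$$
*as $\mathbf n\in\mathbb Z^\nu$ tends to infinity in closed subcones of $V$. Suppose that each $\varphi_j$ is real, smooth and homogeneous of degree $\mu-j$, and that $\varphi_0$ is real analytic and not a polynomial. Then, for $g\in C_c(V)$,*
$$\Sigma_h:=h^\nu\sum_{\mathbf n}g(h\mathbf n)e^{i\varphi(\mathbf n)}\longrightarrow0\qquad(h\to0).$$

*Proof.* Choose a coordinate vector $\mathbf e$ such that $\partial_{\mathbf e}\varphi_0$ is not a polynomial. Put $s=1$ if $\mu\ge1$, and $s=\lfloor h^{\mu-1}\rfloor$ otherwise. Since $hs\to0$, for every fixed $N$ we have
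$$\Sigma_h=h^\nu\sum_{\mathbf n}g(h\mathbf n)\,\frac1N\sum_{j=0}^{N-1}e^{i\varphi(\mathbf n+js\mathbf e)}+o(1).\tag{4.2}$$

If $\mu\le1$, Taylor's formula gives
$$\varphi(\mathbf n+js\mathbf e)=\varphi(\mathbf n)+j(\partial_{\mathbf e}\varphi_0)(h\mathbf n)+o(1).$$
Hence
$$\limsup_{h\to0}|\Sigma_h|\le\int|g(y)|\,\Big|\frac1N\sum_{j=0}^{N-1}e^{ij\partial_{\mathbf e}\varphi_0(y)}\Big|\,dy.$$
The nonconstant analytic function $\partial_{\mathbf e}\varphi_0$ lies in $2\pi\mathbb Z$ only on a null set. The right side therefore tends to zero as $N\to\infty$.

For $\mu>1$, use induction on $\lceil\mu\rceil$. If $j\neq j'$, the phase $\varphi(\mathbf n+j\mathbf e)-\varphi(\mathbf n+j'\mathbf e)$ satisfies the hypotheses with degree $\mu-1$ and leading term $(j-j')\partial_{\mathbf e}\varphi_0$. Apply Cauchy–Schwarz to (4.2) with weight $|g|$, and expand the square. The off-diagonal terms tend to zero by induction. Thus $\limsup|\Sigma_h|^2\le\|g\|_{L^1}^2/N$ for every $N$. ∎

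For $c\in\mathbb Z^\nu$ set
$$\omega_c(\mathbf n)=\exp\big(it(\lambda_{\mathbf n+c}^p-\lambda_{\mathbf n}^p)\big).$$

**Corollary 4.3.** *Under the hypotheses of Theorem 2, for $c\ne0$ and $g\in C_c(V)$,*
$$h^\nu\sum_{\mathbf n}g(h\mathbf n)\omega_c(\mathbf n)\longrightarrow0.$$

*Proof.* By Proposition 4.1, the phase has a homogeneous expansion with leading term $t\,c\cdot\nabla(F^p)$, of degree $\kappa-1>0$. If $d\ge2$, this term is not a polynomial by Lemma 3.2. If $d=1$ and $\kappa\notin\mathbb Z$, it is a nonzero multiple of a non-integer power. Lemma 4.2 applies in both cases.

In the remaining case, (1.1) shows that the phase is $2\pi R(n)+o(1)$ for a real polynomial $R$. Let $j\le\kappa-2$ be the least index with $te_j\notin2\pi\mathbb Q$. The coefficient of $n^{\kappa-j-1}$ in $R$ is $c(\kappa-j)te_j/(2\pi)$ plus a rational number. So $R$ has an irrational nonconstant coefficient.

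Weyl's equidistribution theorem gives $N^{-1}\sum_{n\le N}e^{2\pi iR(n)}\to0$. Approximating $g$ by step functions finishes the proof. ∎

## 5. Mixing at fixed time

Let $\mathbb Eb$ be the average of $b$ under the torus action of Lemma 3.1. Then $\mathbb E$ is an orthogonal projection on $L^2(\mathbb R^{2d})$. Put
$$\tau(T)=(2\pi h)^d\operatorname{Tr}T,\qquad\|T\|_2^2=\tau(T^*T).$$
With this norm, $\operatorname{Op}_h$ is unitary from $L^2(\mathbb R^{2d})$ onto the Hilbert–Schmidt operators.

**Theorem 5.1.** *Under the hypotheses of Theorem 2, for all $b,b'\in L^2(\mathbb R^{2d})$,*
$$\lim_{h\to0}\tau\big(U^*\operatorname{Op}_h(b)\,U\operatorname{Op}_h(b')\big)=\int(\mathbb Eb)(\mathbb Eb')\,dx\,d\xi.$$

*Proof.* Write $T\approx T'$ if $\|T-T'\|_2\to0$. This relation is preserved under multiplication by uniformly bounded operators.

**Step 1: calculus.** For smooth compactly supported symbols, the semiclassical calculus gives
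$$\operatorname{Op}_h(b)\operatorname{Op}_h(b')\approx\operatorname{Op}_h(bb'),\qquad h^{-1}[\mathbf P,\operatorname{Op}_h(b)]\approx\operatorname{Op}_h(-i\{\Psi(\mathbf J),b\}).\tag{5.1}$$
Here $\Psi(\mathbf J)$ is the polynomial map $(a,\ell^2)$, or $a$ if $d=1$. We also have
$$g(\mathbf P)\approx\operatorname{Op}_h\big(g(\Psi(\mathbf J))\big),\qquad g\in C_c^\infty(\mathbb R^\nu).\tag{5.2}$$

Indeed, the functional calculus [5, Theorem 8.7] says that, for $\chi\in C_c^\infty(\mathbb R)$, the operator $\chi(h^\gamma A)$ has symbol $\chi(a)+O(h)$ in $\mathscr S$. This proves (5.2) if $d=1$. For $d\ge2$ it proves (5.2) for functions $\chi(E)R(E,y)$ with $R$ a polynomial. It also shows that $h^2M$ is uniformly bounded on spectral subspaces where $h^\gamma A$ is bounded.

For general $g$, choose $\chi\geq0$ with $\chi g=g$. On a fixed large rectangle, approximate $g$ within $\varepsilon$ by a polynomial $R$. Then $|g-\chi R|\le\varepsilon\chi$ there, so the errors on both sides of (5.2) are $O(\varepsilon)$ in $\|\cdot\|_2$. This proves (5.2).

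For $g\in C_c^\infty(V)$, Proposition 4.1 and (4.1) now give
$$\widehat g:=\sum_{\mathbf n}g(h\mathbf n)\Pi_{\mathbf n}\approx\operatorname{Op}_h(g\circ\mathbf J).\tag{5.3}$$

**Step 2: reduction to one Fourier mode.** Both bilinear forms in the theorem are bounded by $\|b\|\|b'\|$, uniformly in $h$. By density and Fourier expansion along the torus action, we may assume that $b,b'\in C_c^\infty(X_0)$ and
$$b\circ\phi_\theta=e^{ic\cdot\theta}b\qquad\text{for some }c\in\mathbb Z^\nu.$$
Choose $V$ containing $\mathbf J(\operatorname{supp}b)$, and choose $\chi\in C_c^\infty(V)$ equal to $1$ on that set. Put
$$K=\operatorname{supp}\chi,\qquad\Lambda=\{\mathbf n:h\mathbf n\in K\},\qquad B=\operatorname{Op}_h(b),\qquad B_{\mathbf n'\mathbf n}=\Pi_{\mathbf n'}B\Pi_{\mathbf n}.$$
By (5.1) and (5.3), $B\approx B\widehat\chi\approx\widehat\chi B\widehat\chi$. Therefore
$$B\approx\sum_{\mathbf n,\mathbf n'\in\Lambda}B_{\mathbf n'\mathbf n}.$$

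**Step 3: $B$ shifts the quantum numbers by $c$.** We have $-i\{\Psi(\mathbf J),b\}=(D\Psi(\mathbf J)c)\,b$. Choose $v\in C_c^\infty(V;\mathbb R^\nu)$ equal to $D\Psi\,c$ on $K$. Then $h^{-1}[\mathbf P,B]\approx B\widehat v$. Taking blocks gives
$$\sum_{\mathbf n,\mathbf n'\in\Lambda}\Big|\frac{\mathbf E_{\mathbf n'}-\mathbf E_{\mathbf n}}h-D\Psi(h\mathbf n)c\Big|^2\,\|B_{\mathbf n'\mathbf n}\|_2^2\longrightarrow0.\tag{5.4}$$

For small $h$, the first factor is bounded below by a positive constant whenever $\mathbf n'\ne\mathbf n+c$. To see this, suppose that it tends to zero along a sequence with $h\to0$. By (4.1), $\Psi(h\mathbf n')-\Psi(h\mathbf n)=O(h)$. Since $\Psi$ is bi-Lipschitz on $K$, the difference $\mathbf n'-\mathbf n$ is bounded. By (4.1) again, the vector in (5.4) equals
$$D\Psi(h\mathbf n)(\mathbf n'-\mathbf n-c)+O(h).$$
Uniform invertibility of $D\Psi$ on $K$ forces $\mathbf n'=\mathbf n+c$ eventually.

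It follows that $B\approx\sum B_{\mathbf n+c,\mathbf n}$, summed over $\mathbf n,\mathbf n+c\in\Lambda$. Since $U^*B_{\mathbf n+c,\mathbf n}U=\omega_c(\mathbf n)B_{\mathbf n+c,\mathbf n}$, we obtain
$$U^*BU\approx B\sum_{\mathbf n\in\Lambda}\omega_c(\mathbf n)\Pi_{\mathbf n}\approx BD_h,\qquad D_h:=\sum_{\mathbf n}\chi(h\mathbf n)\omega_c(\mathbf n)\Pi_{\mathbf n}.\tag{5.5}$$
If $c=0$, this says $U^*BU\approx B$. Since then $b=\mathbb Eb$, the theorem follows in this case.

**Step 4: nonzero modes vanish in the limit.** Let $c\ne0$ and write $D_h=\operatorname{Op}_h(f_h)$. The rank bound shows that $f_h$ is bounded in $L^2$. Let $f$ be any weak limit along a sequence $h\to0$.

Since $D_h$ commutes with $O(d)$, the function $f$ is $O(d)$-invariant. Since $D_h$ commutes with $A$, (5.1) gives $\int f\{a,\psi\}=0$ for every test function $\psi$. By Lemma 3.1(b), $f$ is a function of $\mathbf J$.

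For $g\in C_c^\infty(Q)$, apply (5.2) to $g\circ\Psi^{-1}$. This gives
$$\int f\,(g\circ\mathbf J)=\lim\,(2\pi h)^d\sum_{\mathbf n}(\chi g)(h\mathbf n)\,\omega_c(\mathbf n)\operatorname{rank}\Pi_{\mathbf n}=0.$$
The last equality is Corollary 4.3. For $d\geq2$ we have used
$$h^{d-2}\operatorname{rank}\Pi_{(n,l)}=\frac{2(hl)^{d-2}}{(d-2)!}+o(1).$$
Thus $f=0$, and so $f_h\rightharpoonup0$. By (5.5) and (5.1),
$$\tau\big(U^*BU\operatorname{Op}_h(b')\big)=\int b'b\,f_h+o(1)\longrightarrow0.$$
This is the required limit, since $\mathbb Eb=0$. ∎

**Corollary 5.2.** *Under the hypotheses of Theorem 2, let $(z,w)\in\mathcal R$ and let $b,b'\in C_c^\infty(X)$ satisfy $b(z)b'(w)\ne0$. Then*
$$\liminf_{h\to0}\|\operatorname{Op}_h(b)U\operatorname{Op}_h(b')\|>0.$$
*In particular, $\mathcal C(U)=\mathcal R$.*

*Proof.* Let $T=\operatorname{Op}_h(b)U\operatorname{Op}_h(b')$. By (5.1) and Theorem 5.1,
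$$\|T\|_2^2\longrightarrow\int\mathbb E(|b|^2)\,\mathbb E(|b'|^2).$$
By Lemma 3.1(c), some fibre in $X_0$ meets both $\{b\ne0\}$ and $\{b'\ne0\}$. Both averages are continuous on $X_0$ and positive on that fibre. Hence the limit is positive.

Choose $\tilde b\in C_c^\infty(X)$ equal to $1$ on $\operatorname{supp}b'$. Then $T\approx T\operatorname{Op}_h(\tilde b)$, so $\|T\|_2\le\|T\|\,\|\tilde b\|_{L^2}+o(1)$. ∎

## 6. Proof of Theorem 2

We obtain singular solutions from Corollary 5.2 by a Baire category argument.

Given a nonempty $Y\subset X$, use Lemma 2.1 to choose $q_n\in S^0$, $n\ge1$, vanishing on $Y^{1/(2n)}$ and equal to $1$ on $\{\rho\ge1\}\setminus Y^{1/n}$. Let
$$\mathcal E_Y=\{u\in L^2:q_n^wu\in\mathscr S\text{ for all }n\}.$$
This is a Fréchet space with seminorms $\|u\|$ and $\|q_n^wu\|_{\mathcal H^N}$. Its elements are smooth in every set at positive distance from $Y$.

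**Lemma 6.1.** *Let $(z,w)\in\mathcal R$ and $h_j\to0$, and suppose that $\operatorname{dist}(\delta_{1/h_j}w,Y)\to0$. For all $u_0$ in a residual subset of $\mathcal E_Y$, the function $Uu_0$ is not smooth in $Z=\{\delta_{1/h_j}z:j\ge1\}$.*

*Proof.* Fix $b\in C_c^\infty(X)$ with $b(z)\ne0$, and consider
$$T_j=h_j^{-1}\operatorname{Op}_{h_j}(b)U:\mathcal E_Y\to L^2.$$
If these maps were equicontinuous, there would be $C,N$ such that
$$\|T_ju\|\le C\Big(\|u\|+\sum_{n\le N}\|q_n^wu\|_{\mathcal H^N}\Big)\qquad\text{for all }j.$$
Choose $b'$ supported within distance $1/(4N)$ of $w$, with $b'(w)\ne0$. For large $j$, the support of $b'\circ\delta_{h_j}$ is disjoint from those of $q_1,\dots,q_N$. Testing the inequality on $u=\operatorname{Op}_{h_j}(b')v$ with $\|v\|=1$ gives
$$\|\operatorname{Op}_{h_j}(b)U\operatorname{Op}_{h_j}(b')\|=O(h_j).$$
This contradicts Corollary 5.2.

By the Banach–Steinhaus theorem, $\sup_j\|T_ju_0\|=\infty$ on a residual set. Intersect these residual sets over a sequence of functions $b$ whose supports shrink to $z$, and let $u_0$ lie in the intersection.

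Suppose that $Uu_0$ is smooth in $Z$, and take $q$ from Lemma 2.1(b). For any $b$ in our sequence with sufficiently small support, (2.1) gives
$$\operatorname{Op}_{h_j}(b)Uu_0=\operatorname{Op}_{h_j}(b)q^wUu_0+O(h_j^\infty)=O(h_j^\infty).$$
This contradicts the choice of $u_0$. ∎

**Proof of part 1.** Sufficiency of (C) is Theorem 1.

Suppose that (C) fails. Then there are $\varepsilon>0$ and $(z_j,w_j)\in\mathcal R$ with
$$h_j:=1/\rho(z_j)\to0,\qquad\operatorname{dist}(z_j,\Omega_1)\to0,\qquad\operatorname{dist}(w_j,\Omega_0)\ge\varepsilon.$$
After passing to a subsequence, $(\delta_{h_j}z_j,\delta_{h_j}w_j)$ converges to some $(z,w)\in\mathcal R$.

Apply Lemma 6.1 with $Y=\{w_j:j\geq1\}$. It gives $u_0\in L^2$, smooth in $\Omega_0$, such that $Uu_0$ is not smooth in $Z$. For every $\eta>0$, the set $\Omega_1^\eta$ contains all but finitely many points of $Z$. By Lemma 2.1(b), $Uu_0$ is not smooth in $\Omega_1$.

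**Proof of part 2.** We may assume $Y\ne\emptyset$. Every ray outside the closed conic set $Y$ has positive distance from it. Hence all $u_0\in\mathcal E_Y$ satisfy $\mathrm{WF}(u_0)\subset Y$.

For each $z$ in a countable dense subset of $\operatorname{Sat}Y$, choose $w\in Y$ with $(z,w)\in\mathcal R$. Lemma 6.1, with $h_j=1/j$, shows that $z\in\mathrm{WF}(Uu_0)$ for a residual set of $u_0$.

By Baire's theorem, one $u_0$ works for all these points. Since wave front sets are closed, $\operatorname{Sat}Y\subset\mathrm{WF}(Uu_0)$. Theorem 1 gives the opposite inclusion. ∎

## 7. Proof of Theorem 3

Let $t$ be exceptional and $U=e^{-itA^p}$. The sequence
$$n\longmapsto\exp\Big(-it\sum_{j\le\kappa-2}e_jn^{\kappa-j}\Big)$$
is periodic. Its product with $e^{-ite_{\kappa-1}n}$ is therefore a linear combination of sequences $e^{-i\theta n}$, with $\theta$ in a finite set $\Theta$.

Put $s_n=I_1\lambda_n^{1/\gamma}$. By (1.1), $s_n-n$ has an expansion in nonpositive integer powers of $n$, and hence also in nonpositive integer powers of $s_n$. The same is true of $\lambda_n^p-\sum_{j<\kappa}e_jn^{\kappa-j}$. Thus there are constants $C_{\theta,j}$ such that, for every $N$,
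$$e^{-it\lambda_n^p}=\sum_{\theta\in\Theta}\sum_{j<N}C_{\theta,j}\,e^{-i\theta s_n}s_n^{-j}+O(s_n^{-N}).\tag{7.1}$$

Let $P=h^\gamma A$ and $b'\in C_c^\infty(X)$. Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $a(\operatorname{supp}b')$. Choose a real $g\in C_c^\infty(0,\infty)$ equal to $I_1E^{1/\gamma}$ on $\operatorname{supp}\chi$. Lemma 2.2 and (7.1) give
$$U\operatorname{Op}_h(b')=\sum_{\theta\in\Theta}\sum_{j<N}C_{\theta,j}h^j\,e^{-i\theta g(P)/h}\,(\chi g^{-j})(P)\operatorname{Op}_h(b')+O(h^N).$$

By [5, Theorem 8.7], $g(P)$ and $(\chi g^{-j})(P)$ are semiclassical pseudodifferential operators. The principal symbol of $g(P)$ equals $I_1\rho$ near the relevant energy curves. By Egorov's theorem [18, Chapter 11], $e^{-i\theta g(P)/h}$ transports microlocal supports there by $\phi_\theta$, modulo $O(h^\infty)$.

Consequently (2.2) holds whenever $\operatorname{supp}b$ is disjoint from $\bigcup_{\theta\in\Theta}\phi_\theta(\operatorname{supp}b')$. In other words,
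$$\mathcal C(U)\subset\{(\phi_\theta w,w):w\in X,\ \theta\in\Theta\}.$$

Let $z\notin\bigcup_\theta\phi_\theta(\mathrm{WF}(u_0))$. Let $\Omega_1$ be the ray through $z$, and let $\Omega_0=\bigcup_\theta\phi_{-\theta}(\Omega_1)$. The maps $\phi_\theta$ commute with dilations and are therefore Lipschitz. Hence $\Omega_0$ is a finite union of rays disjoint from $\mathrm{WF}(u_0)$, and (C) holds with $\mathcal C(U)$ in place of $\mathcal R$. Lemma 2.3(b) gives $z\notin\mathrm{WF}(Uu_0)$. ∎
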